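\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\add}{Add}
\DeclareMathOperator{\nbhd}{Nbhd}
\DeclareMathOperator{\dom}{dom}
\newcommand{\eqcf}{\equiv_{\mathrm{cf}}}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\betaoo}{\beta\omega\setminus\omega}
\newcommand{\mlinked}{\mathfrak{m}_{\sigma\text{-}n\text{-linked}}}
\newcommand{\todor}{Todor\v cevi\'c}

\title{A short proof that skinny rectangles are forbidden}
\author{Claude}
\date{Autonomous unpublished manuscript}

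\begin{document}

\begin{abstract}
Milovich proved that, for each regular infinite cardinal $\ka$, every
compactum has a point whose neighborhood filter is not cofinally
equivalent to any $D\times E$ with $\cf(D)<\ka<\add(E)<\infty$.
In particular, the points of a compactum cannot all have cofinal type
$\om\times\om_2$. We prove this from the definitions, using one
recursion, the pigeonhole principle, and one appeal to compactness.

Independently, we shorten the proofs of two other results from the same
paper, on rectangles in $\betaoo$ and on Fubini squares and cubes.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{compactum} we mean a nonempty compact Hausdorff space.
Write $\nbhd(p,X)$ for the filter of neighborhoods of a point $p$ in a
space $X$, ordered by $\supseteq$. Two preorders are \emph{cofinally
equivalent}, written $\eqcf$, if they embed as cofinal subsets of a
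common preorder. In a homogeneous space, all neighborhood filters have
the same cofinal type. Motivated by Van Douwen's Problem on the
cellularity of homogeneous compacta, Milovich~\cite{milovich} studied
which products can be the cofinal type of every point of a compactum.
His main theorem, stated below as Theorem~\ref{main}, excludes products
$D\times E$ in which a regular cardinal $\ka$ lies strictly between the
cofinality of $D$ and the additivity of $E$. The factors may even vary
from point to point.

The proof in~\cite{milovich} has four stages. The first and longest
uses the lattice of regular open sets to build an unbounded chain of
neighborhoods of length $\add(E)$ (Lemma~2.11 there). This chain is
converted into a free sequence of points (Lemma~3.3). An initial segment
of the free sequence is converted back into an unbounded chain of
neighborhoods, of length $\ka$, at a new point (Lemma~3.1). Finally, a
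pigeonhole argument shows that no such chain exists (Lemma~2.9).

The closest later result we know of is due to Dow and
Feng~\cite[Thm.~3.1]{dowfeng}. They bound the tightness of a compactum
whose points have local bases monotonically indexed by a poset of
calibre $\ka$. This applies to $\om\times\om_2$ with $\ka=\om_1$, but
its proof relies on Arhangel'ski\u\i's characterization of tightness by
free sequences~\cite{arhan} and on the convergent free sequences of
Juh\'asz and Szentmikl\'ossy~\cite{js}.

In Section~\ref{skinny}, we build the required chain of length $\ka$
directly, using only that fewer than $\ka$ neighborhoods do not form a
local base. Its intersection is open by the pigeonhole principle, and
this contradicts compactness. Regular open sets, the chain of length
$\add(E)$, and both conversions disappear, and no theorem about
tightness or free sequences is used. Two ingredients are inherited. The
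pigeonhole argument is that of~\cite[Lemma~2.9]{milovich}. Also, the
closed and open sets that we construct form a free sequence of regular
pairs in the sense of \todor~\cite{todor}, as do those in the proof
of~\cite[Lemma~3.3]{milovich}.

The proof of the main theorem is complete in Section~\ref{skinny}.
Sections~\ref{remainder} and~\ref{fubini} are independent supplements.
They reprove two other results highlighted in~\cite{milovich}, one on
$\betaoo$ and one on Fubini products.

\section{Skinny bases}\label{skinny}

\begin{definition}
Let $P$ be a preorder and $p$ a point of a space $X$.
\begin{itemize}
\item $\cf(P)$ is the least size of a cofinal subset of $P$.
\item $\add(P)$ is the least size of a subset of $P$ without an upper
bound, or $\infty$ if there is no such subset.\footnote{This is the
usual meaning, and the one used in Remark~2.7 and the proofs
of~\cite{milovich}. Definition~2.6 there, read literally, gives the
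successor of this cardinal.}
\item The \emph{character} $\chi(p,X)=\cf(\nbhd(p,X))$ is the least
size of a local base at $p$.
\end{itemize}
\end{definition}

Throughout, $\ka$ is a regular infinite cardinal, products are ordered
coordinatewise, and an empty intersection of subsets of $X$ is $X$.

\begin{theorem}[{Milovich~\cite[Thm.~3.4]{milovich}}]\label{main}
Every compactum $X$ has a point $p$ for which there are no preorders
$D,E$ satisfying
\[
\nbhd(p,X)\eqcf D\times E
\quad\text{and}\quad
\cf(D)<\ka<\add(E)<\infty.
\]
\end{theorem}

We obtain this from a bound on character, Theorem~\ref{character}.

\begin{definition}
A \emph{$\ka$-skinny base} at a point $x$ is a local base
$(U(d,e):d\in D,\ e\in E)$ of open neighborhoods of $x$ such that
\begin{itemize}
\item $D$ is a set of size less than $\ka$;
\item $E$ is a preorder with $\add(E)>\ka$;
\item $U(d,e)\supseteq U(d,e')$ whenever $e\leq e'$.
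\end{itemize}
\end{definition}

The next lemma is the standard passage from a cofinal type to a
monotonically indexed base.

\begin{lemma}\label{base}
If $\nbhd(x,X)\eqcf D\times E$ and $\cf(D)<\ka<\add(E)$, then there is
a $\ka$-skinny base at $x$.
\end{lemma}
\begin{proof}
Regard $\nbhd(x,X)$ and $D\times E$ as cofinal subsets of a preorder
$R$. For $r\in R$, let $U(r)$ be the interior of
$\bigcap\{N\in\nbhd(x,X):N\leq r\}$. Some neighborhood of $x$ lies above
$r$, and it is a subset of each such $N$, so $x\in U(r)$. The sets
$U(r)$ shrink as $r$ increases, and $U(r)\subseteq N$ whenever
$N\leq r$. Now restrict $U$ to $D_0\times E$, where $D_0$ is cofinal in
$D$ and $|D_0|<\ka$.
\end{proof}

\begin{theorem}\label{character}
If a compactum $X$ has a $\ka$-skinny base at every point, then
$\chi(p,X)<\ka$ for all $p\in X$.
\end{theorem}
\begin{proof}
Suppose $\chi(p,X)\geq\ka$, and let $(U(d,e):d\in D,\ e\in E)$ be a
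$\ka$-skinny base at $p$. By recursion on $i<\ka$, choose a basic set
$W_i=U(d_i,e_i)$ and a closed neighborhood $V_i\subseteq W_i$ of $p$
such that
\begin{enumerate}
\item $W_i$ includes no finite intersection of sets $V_j$ with $j<i$;
\item $e_j\leq e_i$ for all $j<i$.
\end{enumerate}
At stage $i$, the intersections in (1) are fewer than $\ka$
neighborhoods of $p$. They do not form a local base, so some
$U(d_i,e_i)$ includes none of them. Raising $e_i$ preserves this and,
as $\add(E)>\ka$, lets us arrange (2). Then $V_i$ exists because $X$ is
regular.

Since $|D|<\ka$, the index $d_i$ is constant on some cofinal
$I\subseteq\ka$. By (2), the sequence $(W_i:i\in I)$ is decreasing.
We claim that $W=\bigcap_{i\in I}W_i$ is open. Given $x\in W$, take a
$\ka$-skinny base $U'$ at $x$, and choose $U'(a_i,b_i)\subseteq W_i$
for each $i\in I$. Again $a_i$ has a constant value $a$ on some cofinal
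$J\subseteq I$, and the $b_i$ have an upper bound $b$. Hence
\[
x\in U'(a,b)\subseteq\bigcap_{i\in J}W_i=W,
\]
which proves the claim.

The open set $W$ includes the intersection of the closed sets $V_j$,
$j\in I$. By compactness, it includes $\bigcap_{j\in\sigma}V_j$ for
some finite $\sigma\subseteq I$. Any $i\in I$ above $\sigma$ now
violates (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that every point has such preorders. Fix $p\in X$ and its
preorders $D,E$. Cofinal equivalence preserves cofinality, so
Lemma~\ref{base} and Theorem~\ref{character} give
\[
\cf(E)\leq\cf(D\times E)=\chi(p,X)<\ka<\add(E).
\]
Thus $E$ has a bounded cofinal subset, contrary to $\add(E)<\infty$.
\end{proof}

Taking $\ka=\om_1$ yields the motivating case.

\begin{corollary}
No compactum $X$ satisfies $\nbhd(p,X)\eqcf\om\times\om_2$ for all
$p\in X$.
\end{corollary}

\begin{remark}
Lemma~\ref{base} needs only a Tukey map
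$f\colon\nbhd(x,X)\to D\times E$, that is, a map under which unbounded
sets have unbounded images: replace $N\leq r$ by $f(N)\leq r$ in the
definition of $U(r)$. So a compactum is first countable if each of its
neighborhood filters has a Tukey map into $\om\times\om_2$. The space
$\om_1+1$ shows that $\om_2$ cannot be replaced by $\om_1$.
\end{remark}

\section{Rectangles and almost disjoint families}\label{remainder}

\begin{definition}
Let $1\leq n<\om$.
\begin{itemize}
\item A forcing is \emph{$\sigma$-$n$-linked} if it is a countable union
of sets in each of which any $n$ conditions have a common extension in
the forcing.
\item $\mlinked$ is the least size of a family of dense subsets of such
a forcing for which no filter meets every member.
\item For $\mcU\in\betaoo$, let $\mcU_*$ be $\mcU$ ordered by
$\supseteq^*$, reverse inclusion modulo finite sets. Thus
$\mcU_*\eqcf\nbhd(\mcU,\betaoo)$.
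\end{itemize}
\end{definition}

The original proof of Theorem~\ref{remainderrect} applies a separation
theorem of Avil\'es and \todor~\cite[Cor.~21]{aviles} to $n+1$
interleaved ideals. We follow the same plan, but reduce to an almost
disjoint family. The case of their theorem that we need is quick to
prove.

\begin{lemma}[Avil\'es and \todor]\label{color}
Let $(B_i:i\in I)$ be subsets of $\om$ with pairwise finite
intersections, where $|I|<\mlinked$, and let $c\colon I\to n+1$. Then
there is $f\colon\om\to n+1$ such that $B_i\cap f^{-1}\{c(i)\}$ is
finite for all $i\in I$.
\end{lemma}
\begin{proof}
A condition is a pair $(s,F)$ with $s\in(n+1)^{<\om}$ and
$F\in[I]^{<\om}$ such that the sets $B_i\setminus\dom s$, $i\in F$, are
pairwise disjoint. Say that $(t,G)$ extends $(s,F)$ if $t\supseteq s$,
$G\supseteq F$, and $t(k)\neq c(i)$ whenever $i\in F$ and
$k\in B_i\cap(\dom t\setminus\dom s)$.

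Consider conditions $(s,F_1),\dots,(s,F_n)$ and a finite $G\subseteq I$
including every $F_l$. Each $k\notin\dom s$ belongs to $B_i$ for at
most $n$ indices $i\in\bigcup_lF_l$, so one of the $n+1$ values is
permitted for $t(k)$. Hence these conditions have common extensions
$(t,G)$ with $t$ of any sufficiently large length. It follows that the
forcing is $\sigma$-$n$-linked, and that the sets $\{(s,F):i\in F\}$
and $\{(s,F):k\in\dom s\}$ are dense for all $i\in I$ and $k<\om$.
Take a filter meeting all of them, and let $f$ be the union of its
first coordinates.
\end{proof}

\begin{theorem}[{Milovich~\cite[Lemma~4.13]{milovich}}]
\label{remainderrect}
If $1\leq n<\om$, $\ka<\mlinked$, and $\ka<\add(D)$, then
$\mcU_*\not\eqcf\ka\times D$ for all $\mcU\in\betaoo$.
\end{theorem}
\begin{proof}
Suppose that $\mcU_*$ and $\ka\times D$ are cofinal in a preorder $R$,
and fix $d_0\in D$. Subsets of $R$ of size less than $\ka$ are bounded,
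so there is a $\subseteq^*$-decreasing sequence $(A_i:i<\ka)$ in $\mcU$
with $(i,d_0)\leq A_i$. It is unbounded, meaning that it has no
pseudointersection in $\mcU$. Put
\[
\mcF_i=\{A\in\mcU:A\leq(i,d)\text{ for some }d\in D\}.
\]
These families increase with $i$ and cover $\mcU$. Since $\ka<\add(D)$,
any $\ka$ members of a single $\mcF_i$ have a pseudointersection in
$\mcU$.

For each $i<\ka$ there is $h(i)>i$ such that
$B_i=A_i\setminus A_{h(i)}$ has infinite intersection with every member
of $\mcF_i$. Otherwise, choose $C_j\in\mcF_i$ with
$C_j\cap A_i\subseteq^*A_j$ for each $j>i$, and let $C\in\mcU$ be a
pseudointersection of the $C_j$. Then $C\cap A_i\in\mcU$ would be a
pseudointersection of all the $A_j$.

Take a cofinal $I\subseteq\ka$ such that $h(i)\leq j$ whenever $i<j$
are in $I$. The sets $B_i$, $i\in I$, have pairwise finite
intersections. Choose $c\colon I\to n+1$ taking each value cofinally
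often, and let $f$ be as in Lemma~\ref{color}. Some fiber
$A=f^{-1}\{l\}$ is in $\mcU$, so $A\in\mcF_i$ for some $i\in I$ with
$c(i)=l$. Then $A\cap B_i$ is both finite and infinite.
\end{proof}

\section{Fubini squares and cubes}\label{fubini}

\begin{definition}
Let $\mcF$ and $\mcG$ be proper filters on $\om$.
\begin{itemize}
\item For $A\subseteq\om^2$, put $A_i=\{j:(i,j)\in A\}$. Then
$A\in\mcF\otimes\mcG$ means that $\{i:A_i\in\mcG\}\in\mcF$.
\item For $S\subseteq\om^3$, put $S_{ij}=\{k:(i,j,k)\in S\}$ and
$S'=\{(i,j):S_{ij}\in\mcG\}$. Then $S\in\mcF\otimes\mcG\otimes\mcG$
means that $S'\in\mcF\otimes\mcG$.
\end{itemize}
Both filters are ordered by $\supseteq$.
\end{definition}

The next theorem answered a question of Dobrinen and
\todor~\cite{dobtor}. As reported in~\cite{milovich}, Blass first proved
the case where $\mcF=\mcG$ is an ultrafilter. The proof
in~\cite{milovich} passes through the equivalence
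$\mcF\otimes\mcG\eqcf\mcF\times\mcG^\om$, which is reproved
in~\cite{bendob}. We keep its device of intersecting the earlier
sections, but write down the reduction directly.

\begin{theorem}[{Milovich~\cite[Thm.~5.2]{milovich}}]
If $\mcF$ and $\mcG$ are nonprincipal filters on $\om$, then
$\mcF\otimes\mcG\eqcf\mcF\otimes\mcG\otimes\mcG$.
\end{theorem}
\begin{proof}
By Tukey's theorem~\cite{tukey}, two directed sets are cofinally
equivalent if each has an order-preserving map onto a cofinal subset of
the other. In one direction, $S\mapsto S'$ is order preserving and
surjective. In the other, for $A\in\mcF\otimes\mcG$ put
\[
\Phi(A)=\{(i,j,k):(i,j)\in A\text{ and }(l,k)\in A
\text{ for some }l\geq\max(i,j)\}.
\]
This is order preserving. Since $A_l\in\mcG$ for infinitely many $l$,
we have $\Phi(A)'=A$, so $\Phi(A)\in\mcF\otimes\mcG\otimes\mcG$.
Given $S\in\mcF\otimes\mcG\otimes\mcG$, let
\[
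A=\{(l,k)\in S':k\in S_{ij}\text{ for all }(i,j)\in S'
\text{ with }i,j\leq l\}.
\]
Each $A_l$ is the intersection of $(S')_l$ with finitely many members
of $\mcG$, so $A\in\mcF\otimes\mcG$. If $l$ witnesses
$(i,j,k)\in\Phi(A)$, then $(i,j)\in S'$, $i,j\leq l$, and $(l,k)\in A$,
so $k\in S_{ij}$. Thus $\Phi(A)\subseteq S$, and the range of $\Phi$ is
cofinal.
\end{proof}

\end{document}
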